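\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mon}{\operatorname{Mon}}

\title{Twisted conjugacy and the Higman--Thompson groups $F_n$: unsolvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burillo, Matucci and Ventura proved that Thompson's group $F=F_2$ has solvable twisted conjugacy problem. We show that their theorem does not extend to the Higman--Thompson groups $F_n$. For every $n\ge 15$ there is a fixed automorphism $\psi$ of $F_n$ for which the twisted conjugacy class of the identity is not recursive. It follows that $F_n\rtimes_\psi\Z$ is a group of type $\mathrm{F}_\infty$ with solvable word problem and unsolvable conjugacy problem.

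More generally, for $n\ge 3$ and any monoid defined by $n-2$ relations of the form $R=1$, we construct an automorphism of $F_n$ and an effective injection of the monoid into its set of twisted conjugacy classes.
\end{abstract}

\section{Introduction}

Let $\varphi$ be an automorphism of a finitely generated group $G$. Elements $y,z\in G$ are \emph{$\varphi$-twisted conjugate} if $z=g^{-1}y\,\varphi(g)$ for some $g\in G$. The group has \emph{solvable twisted conjugacy problem} if this relation is decidable for each $\varphi$. Bogopolski, Martino and Ventura \cite{BoMV} made this property the main hypothesis of a criterion for solving the conjugacy problem in extensions of $G$, and asked for further groups which have it.

For Thompson's group $F$ the question was posed in \cite[Question 4.3.6]{Matucci} and answered positively by Burillo, Matucci and Ventura \cite{BuMV}. The problem of extending their result to relatives of $F$ is raised in the last section of \cite{BuMV} and in \cite{LOS}. The closest relatives are the groups $F_n$, whose ordinary conjugacy problem was solved by Guba and Sapir \cite{GS}. The solution for $F$ rests on Brin's theorem \cite{Brin} that every automorphism of $F$ is induced by a piecewise linear map. For $n\ge3$, Brin and Guzm\'an \cite{BG} found \emph{exotic} automorphisms of $F_n$, which are not of this kind. We show that exotic automorphisms make the problem unsolvable.

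\begin{theorem}\label{thm:main}
Let $n\ge15$. There is an automorphism $\psi$ of $F_n$ such that the set $\{g^{-1}\psi(g)\mid g\in F_n\}$ is not recursive. In particular, $F_n$ has unsolvable twisted conjugacy problem.
\end{theorem}

The paper \cite{BuMV} constructs extensions of $F$ by free groups with unsolvable conjugacy problem. For $F_n$ a cyclic extension suffices.

\begin{cor}\label{cor:extension}
For $n\ge15$, the group $F_n\rtimes_\psi\Z$ is of type $\mathrm{F}_\infty$, has solvable word problem, and has unsolvable conjugacy problem.
\end{cor}

Both statements come from the following result, which holds for all $n\ge3$.

\begin{theorem}\label{thm:embedding}
Let $n\ge3$, let $A$ be a finite alphabet, and let
\[
M=\Mon\langle A\mid R_1=1,\ \dots,\ R_{n-2}=1\rangle ,
\]
where the $R_m$ are non-empty words, not necessarily distinct. There are an automorphism $\varphi$ of $F_n$ and a computable map $u\mapsto y_u$ from $A^*$ to $F_n$ such that $y_u$ and $y_v$ are $\varphi$-twisted conjugate if and only if $u=v$ in $M$.
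\end{theorem}

The bound $15$ comes from Borisov's group with twelve relators and unsolvable word problem \cite{Borisov}. We do not settle the cases $3\le n\le14$. However, Corollary~\ref{cor:groups} shows that a positive answer for any $n\ge5$ would solve the word problem in every two-relator group.

\subsection*{Outline of the argument and its sources}

Automorphisms of the groups $G_{n,r}$ are given by synchronizing transducers, whose state is determined by a bounded window of the input \cite{BCMNO}. These are the counterparts of the sliding block codes of symbolic dynamics \cite{BBCO}. Golan \cite{Golan} showed that for $F_n$ the state may also depend on the sum of the digits read so far, taken modulo $n-1$. This extra dependence is what we exploit.

We cut an infinite word after each of its letters other than $0$ and $n-1$. Whenever the digit sum at a cut is $0$ modulo $n-1$, we apply to the next segment an element of a copy of $F$ which encodes a relator. This is a marker construction in the manner of Hedlund \cite{Hedlund}; copies of $F$ among exotic automorphisms go back to \cite{BG}.

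The resulting homeomorphism has many invariant intervals. Some of them contain no fixed points except their ends, and these stand for letters of $A$. The others are of $n-2$ types $x_1,\dots,x_{n-2}$, one for each non-zero digit sum. Consecutive letters are separated by a full row $B=x_1\cdots x_{n-2}$. Subdividing one interval of this row produces two new rows with a relator between them, and each interval produces its own relator. Conjugation in $F_n$ can therefore insert and delete relators, much as in the theory of diagram groups \cite{GS}. Since an element of $F_n$ has only finitely many pieces, it can make no other change to the word.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:aut} constructs the automorphism. Section~\ref{sec:main} proves Theorem~\ref{thm:embedding}, and Section~\ref{sec:apps} deduces the other results.

\section{The groups $F_n$}\label{sec:prelim}

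Throughout, $n\ge3$ and maps act on the left. Put $X_n=\{0,1,\dots,n-1\}$ and write $\omega$ for the letter $n-1$. The Cantor space $\C=X_n^{\N}$ carries the lexicographic order, which induces its topology. For a finite word $p$, the \emph{cone} $[p]$ is the set of points with prefix $p$. A finite set of words is a \emph{complete prefix code} if its cones partition $\C$.

A map $h$ is \emph{rigid} on $[p]$ if there is a word $q$ with $h(p\xi)=q\xi$ for all $\xi\in\C$. It is \emph{piecewise rigid} if its domain is a finite union of cones on which it is rigid. The group $F_n$ consists of the order-preserving, piecewise rigid bijections of $\C$. It is of type $\mathrm{F}_\infty$ \cite{Brown}. Its elements can be given either by finite lists of pairs $(p,q)$ or by words in a finite generating set, and one can pass effectively between the two descriptions.

The \emph{residue} $\res(p)\in\Z/(n-1)\Z$ of a word $p$ is the sum of its letters. We identify residues with the integers $0,\dots,n-2$. The following fact is standard.

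\begin{lemma}\label{lem:residue}
If $h\in F_n$ and $h(p\xi)=q\xi$ for all $\xi\in\C$, then $\res(p)=\res(q)$.
\end{lemma}
\begin{proof}
The $j$th word of a complete prefix code, in increasing order, has residue $j-1$. Indeed, this holds for the code consisting of the empty word, and it persists when a word is replaced by its $n$ one-letter extensions. Now extend $\{p\}$ to a complete prefix code on all of whose cones $h$ is rigid. The images form a complete prefix code, in which $q$ has the position that $p$ had.
\end{proof}

\subsection{Blocks}

Let $Y=\{0,\omega\}$, and call $1,\dots,n-2$ the \emph{middle letters}. A \emph{block} is a word $ym$ with $y\in Y^*$ and $m$ a middle letter. Its residue is $m$. Every $\xi\in\C$ has a unique factorization
\[
\xi=b_1b_2b_3\cdots\qquad\text{or}\qquad \xi=b_1\cdots b_t\,\eta\quad(t\ge0,\ \eta\in Y^{\N}),
\]
in which the $b_i$ are blocks. By the \emph{cells} of $\C$ we mean the cones of blocks and the single points of $Y^{\N}$. They are intervals, and they partition $\C$.

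\begin{definition}
Let $\E$ be the subgroup of those $f\in F_n$ which permute the cones of blocks and map each cone $[ym]$ rigidly onto a cone $[y'm]$ with the same middle letter. We then write $f(ym)=y'm$.
\end{definition}

Elements of $\E$ preserve $Y^{\N}$, so they permute the cells. Define $\theta\in F_n$ by the prefix replacements
\[
00\mapsto0,\qquad 0m\mapsto m,\qquad 0\omega\mapsto\omega0,\qquad
m\mapsto\omega m,\qquad \omega\mapsto\omega\omega,
\]
where $m$ runs over the middle letters. By inspection, $\theta\in\E$, and $\theta(\xi)>\xi$ unless $\xi$ is $0^\infty$ or $\omega^\infty$. Hence each positive power of $\theta$ moves every cell other than these two points to a different cell.

\subsection{Encoding words}

Fix the presentation of Theorem~\ref{thm:embedding}, with $A=\{a_1,\dots,a_d\}$. Add a letter $\#=a_{d+1}$, and put $\theta_a=\theta^i$ when $a=a_i$.

Let $w=c_1\cdots c_l$ be a non-empty word over $A\cup\{\#\}$. Set $z_j=\omega^{j-1}0$ for $1\le j<l$, and $z_l=\omega^{l-1}$. The following words form a complete prefix code, listed in increasing order:
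\begin{equation}\label{eq:code}
z_1,\quad 1,\dots,n-2,\quad z_2,\quad \omega1,\dots,\omega(n-2),\quad z_3,\quad\dots,\quad z_l .
\end{equation}
That is, between $z_j$ and $z_{j+1}$ lie the $n-2$ blocks $\omega^{j-1}m$.

\begin{definition}
The element $f_w\in\E$ is given by $f_w(z_j\xi)=z_j\,\theta_{c_j}(\xi)$ for $1\le j\le l$, and is the identity on the other cones of \eqref{eq:code}.
\end{definition}

\section{An automorphism from a presentation}\label{sec:aut}

For a residue $r$ and a middle letter $m$, put
\[
g(r,m)=\begin{cases}f_{R_m}&\text{if }r=0,\\ 1&\text{if }r\ne0.\end{cases}
\]

\begin{definition}\label{def:beta}
Let $r$ be a residue and let $f\in\E$. Given $\xi=b_1b_2\cdots$, let $m_t$ be the last letter of $b_t$, and set
\[
g_0=f,\qquad g_t=g(r+m_1+\dots+m_t,\ m_t)\quad(t\ge1).
\]
Define
\[
\beta_{r,f}(\xi)=g_0(b_1)\,g_1(b_2)\,g_2(b_3)\cdots .
\]
If $\xi=b_1\cdots b_t\eta$ with $\eta\in Y^{\N}$, the product ends with the factor $g_t(\eta)$. Finally, put $\alpha=\beta_{0,1}$.
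\end{definition}

The sequence $(m_t)$ is the same for $\xi$ and its image. So $\beta_{r,f}$ is a bijection, and its inverse is obtained by using $g_t^{-1}$ in place of $g_t$. If the factorizations of two points first differ in factor $t+1$, then their images have the same first $t$ factors, and the same order-preserving map $g_t$ is applied to the next one. Thus $\beta_{r,f}$ preserves the order, and is therefore a homeomorphism.

Three identities follow directly from the definition. First, $\beta_{r,f}=f\beta_{r,1}$. Second, for a block $b$ ending in $m$,
\begin{equation}\label{eq:block}
\beta_{r,f}(b\xi)=f(b)\,\beta_{r+m,\;g(r+m,m)}(\xi).
\end{equation}
Third, if $y,y'\in Y^*$ and $f'\in\E$ satisfy $f(y\xi)=y'f'(\xi)$ for all $\xi$, then
\begin{equation}\label{eq:line}
\beta_{r,f}(y\xi)=y'\,\beta_{r,f'}(\xi).
\end{equation}

The next result is an instance of Golan's description of $\Aut(F_n)$ in \cite{Golan}. We give a direct proof.

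\begin{prop}\label{prop:normal}
We have $\alpha F_n\alpha^{-1}=F_n$.
\end{prop}
\begin{proof}
Choose $D\ge1$ so that every $f_{R_m}$ is rigid on the cones of all words of length $D$. The blocks of length at most $D$, together with the words in $Y^D$, form a complete prefix code $P$.

We claim that for every word $p$ and every $v\in P$ there are a word $p'$ and a homeomorphism $\beta$ of $\C$ such that
\[
\alpha(pv\xi)=p'\beta(\xi)\qquad(\xi\in\C),
\]
where $\beta$ depends only on $\res(p)$ and $v$. Put $s=\res(pv)$.

If $v$ ends in a middle letter $m$, then $pv$ is a product of blocks. Repeated use of \eqref{eq:block} gives the claim with $\beta=\beta_{s,g(s,m)}$.

Otherwise $pv=p_0y$, where $p_0$ is a possibly empty product of blocks and $y\in Y^*$ has length at least $D$. By \eqref{eq:block}, after $p_0$ the map $\alpha$ acts as $\beta_{s,f}$, with $f$ equal to $1$ or to some $f_{R_m}$. This $f$ maps $[y]$ rigidly onto a cone $[y']$, and $y'\in Y^*$ because $f$ preserves $Y^{\N}$. By \eqref{eq:line}, the claim holds with $\beta=\beta_{s,1}$.

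Now let $h\in F_n$ and suppose that $h(p\xi)=q\xi$ for all $\xi$. By Lemma~\ref{lem:residue} and the claim, for each $v\in P$ we have $\alpha(pv\xi)=p'\beta(\xi)$ and $\alpha(qv\xi)=q'\beta(\xi)$, with the same $\beta$. Hence $\alpha h\alpha^{-1}$ maps $[p']=\alpha([pv])$ rigidly onto $[q']$. Finitely many such cones cover $\C$, so $\alpha h\alpha^{-1}\in F_n$.

The map $\alpha^{-1}$ is built in the same way from the elements $f_{R_m}^{-1}\in\E$, so the same argument gives $\alpha^{-1}h\alpha\in F_n$.
\end{proof}

Define $\varphi\in\Aut(F_n)$ by $\varphi(h)=\alpha h\alpha^{-1}$, and write
\[
\alpha_w=f_w\alpha=\beta_{0,f_w}.
\]
The equation $z=h^{-1}y\,\varphi(h)$ is equivalent to $z\alpha=h^{-1}(y\alpha)h$. This gives the following.

\begin{lemma}\label{lem:twisted}
The elements $f_w$ and $f_{w'}$ are $\varphi$-twisted conjugate if and only if $\alpha_w$ and $\alpha_{w'}$ are conjugate by an element of $F_n$.\qed
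\end{lemma}

\section{Twisted conjugacy classes and the monoid $M$}\label{sec:main}

\subsection{From equalities to conjugators}

A \emph{system} is a clopen interval of $\C$ together with an order-preserving homeomorphism of that interval. Two systems are \emph{equivalent} if they are conjugate by an order-preserving, piecewise rigid bijection. For instance, the map $p\xi\mapsto p\beta(\xi)$ of $[p]$ is equivalent to $(\C,\beta)$. We name the systems
\[
x_r=(\C,\beta_{r,1})\quad(1\le r\le n-2),\qquad
t_a=(\C,\beta_{0,\theta_a})\quad(a\in A\cup\{\#\}).
\]

A system \emph{spells} a word $s_1\cdots s_k$ in these symbols if its interval can be cut into $k$ consecutive invariant clopen intervals, the $j$th of which is equivalent to $s_j$. Two systems spelling the same word are equivalent, because the equivalences between their parts can be glued together.

Put $B=x_1x_2\cdots x_{n-2}$. For a non-empty word $w=c_1\cdots c_l$, put
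\[
\widehat w=t_{c_1}\,B\,t_{c_2}\,B\cdots B\,t_{c_l}.
\]

\begin{lemma}\label{lem:spell}\leavevmode
\begin{enumerate}
\item[(a)] The system $(\C,\alpha_w)$, cut along the code \eqref{eq:code}, spells $\widehat w$.
\item[(b)] Let $1\le r\le n-2$ and $m=n-1-r$. Then $x_r$ spells
\[
W_r=(x_rx_{r+1}\cdots x_{n-2})\ \widehat{R_m}\ (x_1x_2\cdots x_r).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:line} we have $\alpha_w(z_j\xi)=z_j\,\beta_{0,\theta_{c_j}}(\xi)$. Each remaining word of the code is a block $b$ fixed by $f_w$. Its last letter $k$ is a non-zero residue, so \eqref{eq:block} gives $\alpha_w(b\xi)=b\,\beta_{k,1}(\xi)$.

(b) Consider the cones $[0],[1],\dots,[\omega]$ in turn. By \eqref{eq:line}, the map $\beta_{r,1}$ acts as $x_r$ on the first and on the last. By \eqref{eq:block}, it acts as $x_{r+k}$ on $[k]$ for each middle letter $k\ne m$, the subscript being read modulo $n-1$. On $[m]$ it acts as $\beta_{0,f_{R_m}}=\alpha_{R_m}$, to which we apply (a).
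\end{proof}

\begin{example}
For $n=4$ we have $B=x_1x_2$, $W_1=x_1x_2\,\widehat{R_2}\,x_1$ and $W_2=x_2\,\widehat{R_1}\,x_1x_2$. Replacing $x_1$ by $W_1$ turns $B$ into $B\widehat{R_2}B$. Replacing $x_2$ by $W_2$ turns $B$ into $B\widehat{R_1}B$.
\end{example}

\begin{prop}\label{prop:complete}
If $u,v\in A^*$ are equal in $M$, then $\alpha_{\#u\#}$ and $\alpha_{\#v\#}$ are conjugate by an element of $F_n$.
\end{prop}
\begin{proof}
Conjugacy by $F_n$ is an equivalence relation. So we may assume that $\#v\#$ is obtained from $\#u\#$ by inserting a relator $R_m$ between two consecutive letters.

By Lemma~\ref{lem:spell}(a), the system $(\C,\alpha_{\#u\#})$ spells $\widehat{\#u\#}$. This word has a copy of $B$ between the two letters in question. Put $r=n-1-m$, and subdivide the interval of type $x_r$ in this copy according to Lemma~\ref{lem:spell}(b). The copy of $B$ is replaced by
\[
x_1\cdots x_{r-1}\ W_r\ x_{r+1}\cdots x_{n-2}=B\,\widehat{R_m}\,B .
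\]
Thus $(\C,\alpha_{\#u\#})$ also spells $\widehat{\#v\#}$, and so is equivalent to $(\C,\alpha_{\#v\#})$. An equivalence between two systems on $\C$ is an element of $F_n$.
\end{proof}

\subsection{From conjugators to equalities}

We evaluate words over $A\cup\{\#\}$ in $M$ by sending $\#$ to $1$.

Fix a non-empty word $w$. Iterating the subdivisions of Lemma~\ref{lem:spell} produces a forest $\mathcal T_w$ of words over $X_n$. Its vertices are of two kinds, \emph{active} and \emph{terminal}, and terminal vertices carry labels.
\begin{itemize}
\item The roots are the words of the code \eqref{eq:code} for $w$. The root $z_j$ is terminal, labelled by the $j$th letter of $w$. The other roots are active.
\item Let $p$ be active, and put $m=n-1-\res(p)$. The words $pk$, for $k\in X_n\setminus\{m\}$, are active children of $p$. Its other children are the words $pmz$, where $z$ runs over the code \eqref{eq:code} for $R_m$. Of these, $pmz_j$ is terminal, labelled by the $j$th letter of $R_m$, and the rest are active.
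\item Terminal vertices have no children.
\end{itemize}
By induction every active vertex has non-zero residue, so $m$ above is a middle letter. The cones of the roots partition $\C$. The cones of the children of an active vertex $p$ partition $[p]$. The computations in Lemma~\ref{lem:spell} give, again by induction,
\begin{equation}\label{eq:local}
\alpha_w(p\xi)=
\begin{cases}
p\,\beta_{\res(p),1}(\xi)&\text{if $p$ is active},\\
p\,\beta_{0,\theta_a}(\xi)&\text{if $p$ is terminal with label $a$}.
\end{cases}
\end{equation}
We apply the words ``active'' and ``terminal'' to the cones of vertices as well. A \emph{cut} of $\mathcal T_w$ is a complete prefix code consisting of vertices. Its \emph{label word} lists the labels of its terminal vertices from left to right.

\begin{lemma}\label{lem:cut}
The label word of every cut of $\mathcal T_w$ is equal to $w$ in $M$.
\end{lemma}
\begin{proof}
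We use induction on the size of the cut. The cut consisting of the roots has label word $w$. In any other cut, take a vertex of greatest depth in the forest, and let $p$ be its parent. Neither $p$ nor an ancestor of $p$ lies in the cut, and the cut has no deeper vertices. So all children of $p$ lie in the cut. Replacing them by $p$ gives a smaller cut, and deletes a factor $R_m$ from the label word.
\end{proof}

\begin{lemma}\label{lem:active}
Let $q\in X_n^*$ have non-zero residue. Then $q$ is an active vertex of $\mathcal T_w$, or $[q]$ lies in a terminal cone.
\end{lemma}
\begin{proof}
Suppose that $q$ is not active. If $q$ has an active prefix, let $p$ be the longest one. The next letter of $q$ must then be $m=n-1-\res(p)$. Write $q=pmq'$, and consider the code \eqref{eq:code} for $R_m$. If $q$ has no active prefix, put $q'=q$, and consider the code for $w$.

In both cases $\res(q')=\res(q)\ne0$. Every proper prefix of a word of the code is a power of $\omega$, and so has residue $0$. Hence $q'$ is not such a prefix, and some word of the code is a prefix of $q'$. This word does not give an active vertex, by the choice of $q'$. It is therefore some $z_j$, and $[q]$ lies in the corresponding terminal cone.
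\end{proof}

\begin{lemma}\label{lem:terminal}
Let $h\in F_n$ satisfy $h\alpha_w=\alpha_{w'}h$.
\begin{enumerate}
\item[(a)] The map $h$ sends each terminal cone of $\mathcal T_w$ onto a terminal cone of $\mathcal T_{w'}$ with the same label.
\item[(b)] If $h$ is rigid on an active cone of $\mathcal T_w$, then the image of that cone is an active cone of $\mathcal T_{w'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map $\beta_{0,\theta_a}$ permutes the cells exactly as $\theta_a$ does, so its only fixed points are $0^\infty$ and $\omega^\infty$. By \eqref{eq:local}, the only fixed points of $\alpha_w$ in a terminal cone are its two endpoints. A point in no terminal cone lies in arbitrarily small active cones. These are invariant, so the point is fixed.

It follows that the terminal cones are exactly the closures of the maximal intervals of points moved by $\alpha_w$. The same holds for $w'$. Since $h$ is an order-preserving conjugacy, it sends each terminal cone $[p]$ onto a terminal cone $[q]$.

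Let $p$ and $q$ have labels $a_i$ and $a_j$. The map $h$ takes $p0^\infty$ to $q0^\infty$ and is rigid near that point. So there is an integer $e$ with $h([p0^k])=[q0^{k+e}]$ for all large $k$. By \eqref{eq:line}, \eqref{eq:local} and the definition of $\theta$, for all $k\ge1$ we have
\[
\alpha_w([p0^{k+i}])=[p0^k]\qquad\text{and}\qquad \alpha_{w'}([q0^{k+j}])=[q0^k].
\]
Applying $h\alpha_w=\alpha_{w'}h$ to $[p0^{k+i}]$, for large $k$, gives $[q0^{k+e}]=[q0^{k+i+e-j}]$. Hence $i=j$.

(b) Let $p$ be active, and suppose that $h$ maps $[p]$ rigidly onto $[q]$. By Lemma~\ref{lem:residue}, $\res(q)=\res(p)\ne0$. By \eqref{eq:local}, the map $\alpha_w$ fixes every point of $pY^{\N}$. So $\alpha_{w'}$ has infinitely many fixed points in $[q]$, and $[q]$ cannot lie in a terminal cone. By Lemma~\ref{lem:active}, $q$ is active in $\mathcal T_{w'}$.
\end{proof}

\begin{prop}\label{prop:sound}
If $\alpha_w$ and $\alpha_{w'}$ are conjugate by an element of $F_n$, then $w=w'$ in $M$.
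\end{prop}
\begin{proof}
Let $h\in F_n$ satisfy $h\alpha_w=\alpha_{w'}h$. Choose $L$ so that $h$ is rigid on the cone of every word of length at least $L$. Starting from the roots of $\mathcal T_w$, repeatedly replace an active vertex of length less than $L$ by its children. Children are longer than their parent, so the process stops. It yields a cut such that $h$ is rigid on each of its active cones.

By Lemma~\ref{lem:terminal}, $h$ carries this cut to a cut of $\mathcal T_{w'}$. Since $h$ preserves the order, the two cuts have the same label word. By Lemma~\ref{lem:cut}, that word is equal in $M$ to both $w$ and $w'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
Put $y_u=f_{\#u\#}$, which is computable from $u$. The word $\#u\#$ evaluates to $u$ in $M$. The theorem now follows from Lemma~\ref{lem:twisted} and Propositions~\ref{prop:complete} and~\ref{prop:sound}.
\end{proof}

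\section{Applications}\label{sec:apps}

A group presentation can be turned into a monoid presentation of the required form at the cost of one relator. The use of a self-overlapping word to make generators invertible is a familiar device; compare \cite{PS}.

\begin{lemma}\label{lem:group}
A finitely presented group $\Gamma$ with $k$ relators has a finite monoid presentation with $k+1$ relations of the form $R=1$, each $R$ being non-empty.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_s$ be the generators of $\Gamma$, and let $e_{s+1}$ be a new letter. Put $Z_1=e_1$ and $Z_{j+1}=Z_je_{j+1}Z_j$, and let
\[
N=\Mon\langle e_1,\dots,e_{s+1}\mid Z_{s+1}=1\rangle .
\]
If $Z_{j+1}$ is a unit of $N$, then $Z_j$ has both a right inverse and a left inverse. Thus $Z_j$ is a unit, and so is $e_{j+1}$. By downward induction all the generators are units.

Hence $N$ is the group with the same presentation. The relation says that $e_{s+1}=Z_s^{-2}$, so $N$ is free on $e_1,\dots,e_s$. Each relator of $\Gamma$ is represented in $N$ by a word in $e_1,\dots,e_{s+1}$ without inverses. We make this word non-empty by appending $Z_{s+1}$. Setting these $k$ words equal to $1$ gives $\Gamma$.
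\end{proof}

\begin{cor}\label{cor:groups}
Let $\Gamma$ be a finitely presented group with $k$ relators, and let $n\ge k+3$. There is $\psi\in\Aut(F_n)$ such that the word problem of $\Gamma$ is many-one reducible to the set $\{g^{-1}\psi(g)\mid g\in F_n\}$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:group}, repeating relations if necessary, we may present $\Gamma$ as a monoid $M$ of the form in Theorem~\ref{thm:embedding}. A fixed substitution translates group words into words $u\in A^*$.

Let $y=y_\varepsilon$, where $\varepsilon$ is the empty word, and define $\psi(g)=y\,\varphi(g)\,y^{-1}$. Then $u=1$ in $\Gamma$ if and only if $y_u=g^{-1}y\,\varphi(g)$ for some $g\in F_n$. This equation is equivalent to $y_uy^{-1}=g^{-1}\psi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite{Borisov}, there is a finitely presented group with $12$ defining relators and unsolvable word problem. Apply Corollary~\ref{cor:groups}.
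\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extension}]
Write $G=F_n\rtimes_\psi\Z=\langle F_n,t\rangle$, with $tgt^{-1}=\psi(g)$. Since $F_n$ and $\Z$ are of type $\mathrm{F}_\infty$, so is $G$. Using the images of the generators under $\psi^{\pm1}$, any word can be put effectively into the form $gt^k$ with $g\in F_n$. This solves the word problem.

For $g\in F_n$ and $k\in\Z$ we have $(t^kg)^{-1}\,t\,(t^kg)=g^{-1}\psi(g)\,t$. Thus, for $z\in F_n$, the element $zt$ is conjugate to $t$ if and only if $z=g^{-1}\psi(g)$ for some $g\in F_n$. By Theorem~\ref{thm:main}, this is undecidable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCO} J. Belk, C. Bleak, P. J. Cameron and F. Olukoya, Automorphisms of shift spaces and the Higman--Thompson groups: the two-sided case, arXiv preprint, 2020.

\bibitem{BCMNO} C. Bleak, P. Cameron, Y. Maissel, A. Navas and F. Olukoya, The further chameleon groups of Richard Thompson and Graham Higman: automorphisms via dynamics for the Higman groups $G_{n,r}$, arXiv:1605.09302.

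\bibitem{BoMV} O. Bogopolski, A. Martino and E. Ventura, Orbit decidability and the conjugacy problem for some extensions of groups, \emph{Trans. Amer. Math. Soc.} 362 (2010) 2003--2036.

\bibitem{Borisov} V. V. Borisov, Simple examples of groups with unsolvable word problem, \emph{Math. Notes} 6 (1969) 768--775.

\bibitem{Brin} M. G. Brin, The chameleon groups of Richard J. Thompson: automorphisms and dynamics, \emph{Publ. Math. IH\'ES} 84 (1996) 5--33.

\bibitem{BG} M. G. Brin and F. Guzm\'an, Automorphisms of generalized Thompson groups, \emph{J. Algebra} 203 (1998) 285--348.

\bibitem{Brown} K. S. Brown, Finiteness properties of groups, \emph{J. Pure Appl. Algebra} 44 (1987) 45--75.

\bibitem{BuMV} J. Burillo, F. Matucci and E. Ventura, The conjugacy problem in extensions of Thompson's group $F$, \emph{Israel J. Math.} 216 (2016) 15--59.

\bibitem{Golan} G. Golan, Higman--Thompson groups $F_n$ all the way down, arXiv:2607.04038.

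\bibitem{GS} V. Guba and M. Sapir, Diagram groups, \emph{Mem. Amer. Math. Soc.} 130 (1997), no.~620.

\bibitem{Hedlund} G. A. Hedlund, Endomorphisms and automorphisms of the shift dynamical system, \emph{Math. Systems Theory} 3 (1969) 320--375.

\bibitem{LOS} P. Macedo Lins de Araujo, A. Santos de Oliveira-Tosti and Y. Santos Rego, Thompson-like groups, Reidemeister numbers, and fixed points, arXiv:2105.07096.

\bibitem{Matucci} F. Matucci, \emph{Algorithms and classification in groups of piecewise-linear homeomorphisms}, PhD thesis, arXiv:0807.2871.

\bibitem{PS} D. Perrin and P. Schupp, Sur les mono\"{\i}des \`a un relateur qui sont des groupes, \emph{Theoret. Comput. Sci.} 33 (1984) 331--334.

\end{thebibliography}

\end{document}
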